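\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand\qed{\hfill $\square$}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\begin{center}
{\LARGE Slow variation of the mass for a viscous\\[1ex]
Hamilton-Jacobi equation with critical exponent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}

\begin{abstract}
A short proof is given of a theorem of Gallay and Lauren\c{c}ot: if
$q=(N+2)/(N+1)$, the nontrivial non-negative solutions to
$\partial_t u-\Delta u+|\nabla u|^q=0$ in $(0,\infty)\times\RR^N$ with
localized initial data behave for large times like a universal multiple
of $(\ln t)^{-(N+1)}$ times the heat kernel. The argument uses only
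Duhamel's formula and the sign of the solution. The mass is shown to vary
slowly, this forces the profile to be Gaussian, and the decay rate is
obtained from the mass lost between the times $t$ and $2t$.
\end{abstract}

\section{Introduction}\label{int}

A non-negative integrable solution to the viscous Hamilton-Jacobi equation
\begin{equation}\label{vhj}
\partial_t u-\Delta u+|\nabla u|^q\,=\,0\,,\quad
(t,x)\in(0,\infty)\times\RR^N\,,
\end{equation}
spreads by diffusion and loses mass by absorption. For $q>1$, the outcome
is decided by the position of $q$ with respect to $q_\star=(N+2)/(N+1)$:
the mass
$$
M(t)\,=\,\|u(t)\|_{L^1}
$$
of a nontrivial solution has a positive limit if and only if $q>q_\star$
\cite{AB98,BK99,BL99}. In that case $u$ is asymptotic to a multiple of the
heat kernel
\begin{equation}\label{gk}
g(t,x)\,=\,t^{-N/2}\,G(t^{-1/2}x)\,,\qquad
G(\xi)\,=\,(4\pi)^{-N/2}\,e^{-|\xi|^2/4}\,,
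\end{equation}
see \cite{BKaL04,BGK04}. For $1<q<q_\star$, solutions with rapidly
decaying data approach instead a very singular self-similar solution
\cite{BKaL04}.

This note is concerned with the critical problem
\begin{equation}\label{cp}
\partial_t u-\Delta u+|\nabla u|^{q_\star}\,=\,0
\quad\mbox{in }(0,\infty)\times\RR^N\,,\qquad u(0)\,=\,u_0\,,
\end{equation}
for non-negative data in the space
$L^2_m(\RR^N)=L^2(\RR^N;(1+|x|^{2m})\dd x)$, where $m>N/2$. Such data lie
in $L^1(\RR^N)\cap L^2(\RR^N)$. By \cite{BL99,BSW02,GGK03}, problem
(\ref{cp}) then has a unique global mild solution, which is non-negative
and satisfies
\begin{equation}\label{class}
u\in\mathcal{C}([0,\infty);L^1(\RR^N))\,\cap\,
\mathcal{C}((0,\infty);W^{1,\infty}(\RR^N))\,.
\end{equation}
Our purpose is to give an elementary proof of the following result of
Gallay and Lauren\c{c}ot \cite[Theorem~1]{GL07}.

\begin{theo}\label{th1}
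Let $N\ge1$ and $m>N/2$, and let $u$ be the solution to (\ref{cp}) with
$u_0\in L^2_m(\RR^N)$, $u_0\ge0$, $u_0\not\equiv0$. Set
$M_\star=(N+1)^{N+1}\|\nabla G\|_{L^{q_\star}}^{-(N+2)}$. Then, for every
$p\in[1,\infty]$,
\begin{equation}\label{dr}
\lim_{t\to\infty}\,t^{\frac N2(1-\frac1p)}\,(\ln t)^{N+1}\,
\Bigl\|u(t)-\frac{M_\star}{(\ln t)^{N+1}}\,g(t)\Bigr\|_{L^p}\,=\,0\,.
\end{equation}
\end{theo}

To our knowledge, the only earlier proof is that of \cite{GL07}. It
constructs a center manifold for a truncated equation in similarity
variables, using weighted energy estimates, the spectral analysis of
\cite{GW02} and the invariant foliation theorem of \cite{CHT97}. It also
relies on the fact that $M(t)\to0$, on the strong maximum principle, and on
a lower bound for the decay rate from \cite{BLS02}. None of these is needed
here. The only property of (\ref{cp}) that we take from the literature is
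the well-posedness statement above, which defines $u$.

\begin{rem}\label{re1}
If $\delta\in(0,1]$ and $\delta<m-N/2$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{mom0}
\int_{\RR^N}(1+|x|^\delta)\,u_0(x)\dd x\,<\,\infty\,.
\end{equation}
The weight enters our proof only in this way. Thus (\ref{dr}) holds for
every nontrivial non-negative mild solution in the class (\ref{class})
whose initial condition satisfies (\ref{mom0}) for some $\delta>0$.
\end{rem}

The proof consists of three assertions about the limit $t\to\infty$,
established in this order:
\begin{enumerate}
\item[{\bf (a)}] $M(2t)/M(t)\to1$,
\item[{\bf (b)}] $\|u(t)-M(t)g(t)\|_{L^1}=o(M(t))$,
\item[{\bf (c)}] $M(t)-M(2t)\sim
(\ln2)\,\|\nabla G\|_{L^{q_\star}}^{q_\star}\,M(t)^{q_\star}$.
\end{enumerate}
A single estimate on the loss of mass, Lemma~\ref{lemass}, gives
{\bf (a)} and later shows that {\bf (b)} implies {\bf (c)}. Once {\bf (a)}
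is known, {\bf (b)} is a linear statement: it holds because $u$ is a
non-negative subsolution of the heat equation which loses a negligible
fraction of its mass between $t$ and $\lambda t$, for any fixed
$\lambda>1$. Summing {\bf (c)} over dyadic times then gives the rate and
the constant $M_\star$.

Several of these ingredients have precedents. The law {\bf (c)} is a
discrete form of the differential equation for the mass in \cite{GL07}.
Identifying the limit through the mass is usual for critical absorption
\cite{GV91}, and iterating over geometric times is the principle of the
renormalization group method \cite{BKL94}. Our proof of {\bf (b)} is a
version, relative to $M(t)$, of the argument used for $q>q_\star$ in
\cite{BKaL04,BGK04}, where Duhamel's formula is restarted at a large time.
It uses the classical decay estimate for data with zero mean \cite{DZ92},
and a recursion for a moment of $u$ which resembles the recursion for the
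radius of the support in the study of the $p$-Laplacian analogue of
(\ref{cp}) by Iagar and Lauren\c{c}ot \cite{IL17}.

Section~\ref{pre} collects the first consequences of Duhamel's formula,
including a gradient bound. Assertions {\bf (a)} and {\bf (b)} are proved
in Section~\ref{slow}, and Section~\ref{ltb} contains {\bf (c)} and the end
of the proof of Theorem~\ref{th1}.

\section{Duhamel's formula and a gradient bound}\label{pre}

From now on $u$ is as in Theorem~\ref{th1}, $\delta\in(0,1]$ is such that
(\ref{mom0}) holds, and we write $q=q_\star$. Thus $1<q<2$ and
$(N+1)(q-1)=1$. The letter $C$ denotes positive constants which depend only
on $N$, $\delta$ and $u_0$. The heat semigroup $e^{h\Delta}f=g(h)*f$
satisfies, by Young's inequality,
\begin{equation}\label{heat}
\|e^{h\Delta}f\|_{L^\infty}\le Ch^{-N/2}\|f\|_{L^1}\,,\qquad
\|\nabla e^{h\Delta}f\|_{L^p}\le Ch^{-1/2}\|f\|_{L^p}\,,
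\end{equation}
for $h>0$ and $p\in[1,\infty]$. That $u$ is a mild solution means that
\begin{equation}\label{duh}
u(t)\,=\,e^{(t-s)\Delta}u(s)-\int_s^t e^{(t-r)\Delta}|\nabla u(r)|^q\dd r\,,
\quad 0\le s<t\,.
\end{equation}
In particular,
\begin{equation}\label{sub}
0\,\le\,u(t)\,\le\,e^{(t-s)\Delta}u(s)\,\le\,C\,(t-s)^{-N/2}M(s)\,,
\end{equation}
and integration of (\ref{duh}) over $\RR^N$ gives
\begin{equation}\label{loss}
\|e^{(t-s)\Delta}u(s)-u(t)\|_{L^1}\,=\,M(s)-M(t)
\,=\,\int_s^t\|\nabla u(r)\|_{L^q}^q\dd r\,.
\end{equation}
The function $M$ is therefore non-increasing, and it is continuous by
(\ref{class}).

The next bound is known, and is usually obtained by Bernstein's method
\cite{BL99,GGK03}. We include a direct proof.

\begin{lem}\label{legrad}
For $0<s<t$, we have
$\|\nabla u(t)\|_{L^\infty}\le C\,(t-s)^{-(N+1)/2}M(s)$.
\end{lem}

\noindent\textbf{Proof:} By (\ref{sub}) we may assume that $M(s)>0$. Fix
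$T>s$ and set
$$
k\,=\,\frac1{M(s)}\,\sup_{s<t\le T}\,(t-s)^{(N+1)/2}\,
\|\nabla u(t)\|_{L^\infty}\,,
$$
which is finite by (\ref{class}). Given $t\in(s,T]$ and
$\theta\in(0,1/2]$, we apply (\ref{duh}) on $[t-h,t]$ with
$h=\theta(t-s)$. Since $r-s\ge(t-s)/2$ on this interval, (\ref{heat}) and
(\ref{sub}) yield
\begin{align*}
\|\nabla u(t)\|_{L^\infty}
&\,\le\,Ch^{-1/2}\,\|u(t-h)\|_{L^\infty}
+Ch^{1/2}\sup_{t-h\le r\le t}\|\nabla u(r)\|_{L^\infty}^q\\
&\,\le\,Ch^{-1/2}\,(t-s)^{-N/2}M(s)
+Ch^{1/2}\,(t-s)^{-(N+2)/2}\,k^qM(s)^q\,.
\end{align*}
As $M(s)\le M(0)$, it follows that
$k\le C(\theta^{-1/2}+\theta^{1/2}k^q)$. If $k\ge2$, the choice
$\theta=k^{-q}$ gives $k\le Ck^{q/2}$. Because $q<2$, we conclude that $k$
is bounded independently of $s$ and $T$. \qed

\section{Slow variation of the mass and Gaussian profile}\label{slow}

Let $\kappa=\|\nabla G\|_{L^q}^q$. As $q$ is critical, (\ref{gk}) implies
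that $\|\nabla g(r)\|_{L^q}^q=\kappa/r$ for all $r>0$. We first compare the
mass lost by $u$ with the value predicted by a multiple of $g$.

\begin{lem}\label{lemass}
For $0<s<t$ and $0\le a\le M(s)$, we have
\begin{multline}\label{key}
\Bigl|M(s)-M(t)-\kappa\,a^q\ln\frac ts\Bigr|\\
\le\,C\,\Bigl(\frac{t-s}{s}\Bigr)^{1/2}M(s/2)^{q-1}\,
\Bigl(\|u(s)-a\,g(s)\|_{L^1}+M(s)-M(t)\Bigr)\,.
\end{multline}
\end{lem}

\noindent\textbf{Proof:} Let $z=u-ag$. Since $g$ solves the heat equation,
(\ref{duh}) and (\ref{heat}) show that, for $r>s$,
$$
\|\nabla z(r)\|_{L^1}\,\le\,C(r-s)^{-1/2}\|z(s)\|_{L^1}
+C\int_s^r(r-\sigma)^{-1/2}\,\|\nabla u(\sigma)\|_{L^q}^q\dd\sigma\,.
$$
Integrating over $r\in(s,t)$ and using Fubini's theorem and (\ref{loss}),
we get
\begin{equation}\label{gradL1}
\int_s^t\|\nabla z(r)\|_{L^1}\dd r\,\le\,
C\,(t-s)^{1/2}\Bigl(\|z(s)\|_{L^1}+M(s)-M(t)\Bigr)\,.
\end{equation}
For $r\ge s$, both $|\nabla u(r)|$ and $|a\nabla g(r)|$ are bounded by
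$Cs^{-(N+1)/2}M(s/2)$, the former by Lemma~\ref{legrad} with starting time
$s/2$. Since $(N+1)(q-1)=1$, the mean value theorem gives
$$
\bigl|\,|\nabla u|^q-|a\nabla g|^q\,\bigr|\,\le\,
C\,s^{-1/2}\,M(s/2)^{q-1}\,|\nabla z|
\quad\mbox{in }(s,t)\times\RR^N\,.
$$
The integrals of $|\nabla u|^q$ and $|a\nabla g|^q$ over
$(s,t)\times\RR^N$ are $M(s)-M(t)$ and $\kappa a^q\ln(t/s)$, respectively.
Hence (\ref{key}) follows from (\ref{gradL1}). \qed

\begin{cor}\label{coslow}
The mass $M(t)$ is positive for all $t\ge0$, and $M(2t)/M(t)\to1$ as
$t\to\infty$.
\end{cor}

\noindent\textbf{Proof:} With $a=0$, estimate (\ref{key}) implies that
\begin{equation}\label{rel}
M(s)-M(t)\,\le\,C\,\Bigl(\frac{t-s}{s}\Bigr)^{1/2}M(s/2)^{q-1}\,M(s)\,,
\quad 0<s<t\,.
\end{equation}
If $M$ had a first zero $t>0$, we could divide (\ref{rel}) by $M(s)$ and
let $s\to t$ to obtain $1\le0$. Thus $M$ is positive. If $M$ has a positive
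limit at infinity, the second claim is obvious. Otherwise $M(t)\to0$, and
(\ref{rel}) gives $0\le1-M(2t)/M(t)\le CM(t/2)^{q-1}\to0$. \qed

\medskip
We now turn to the shape of the solution, and set
$w(t)=u(t)-M(t)\,g(t)$.

\begin{prop}\label{prgauss}
We have $\|w(t)\|_{L^1}=o(M(t))$ as $t\to\infty$.
\end{prop}

\noindent\textbf{Proof:} We first bound the moment
$I(t)=\int_{\RR^N}|x|^\delta u(t,x)\dd x$. From (\ref{sub}) and the
inequality $|x+y|^\delta\le|x|^\delta+|y|^\delta$ we deduce that
\begin{equation}\label{mom}
I(t)\,\le\,I(s)+C\,(t-s)^{\delta/2}M(s)\,,\quad 0\le s<t\,.
\end{equation}
Taking $s=0$ and using (\ref{mom0}), we see that
$J(t)=t^{-\delta/2}I(t)/M(t)$ is bounded on compact subsets of
$(0,\infty)$. Fix $\rho\in(2^{-\delta/2},1)$. By (\ref{mom}) and
Corollary~\ref{coslow}, there is $t_0>0$ such that
$$
J(2t)\,\le\,2^{-\delta/2}\,\frac{M(t)}{M(2t)}\,\bigl(J(t)+C\bigr)
\,\le\,\rho\,\bigl(J(t)+C\bigr)\,,\quad t\ge t_0\,.
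$$
Since $\rho<1$, induction over the intervals $[2^nt_0,2^{n+1}t_0]$ shows
that $J$ is bounded on $[t_0,\infty)$. Consequently,
\begin{equation}\label{momw}
\int_{\RR^N}|x|^\delta\,|w(t,x)|\dd x\,\le\,C\,t^{\delta/2}M(t)\,,
\quad t\ge t_0\,.
\end{equation}

Next, $w(t)$ has zero mean, so that, for $h>0$,
$$
e^{h\Delta}w(t)\,=\,\int_{\RR^N}\bigl(g(h,\cdot-y)-g(h,\cdot)\bigr)\,
w(t,y)\dd y\,.
$$
Moreover
$\|g(h,\cdot-y)-g(h,\cdot)\|_{L^1}\le\min\{2,Ch^{-1/2}|y|\}
\le Ch^{-\delta/2}|y|^\delta$, and (\ref{momw}) gives
\begin{equation}\label{contr}
\|e^{h\Delta}w(t)\|_{L^1}\,\le\,C\,(t/h)^{\delta/2}M(t)\,,
\quad t\ge t_0\,.
\end{equation}
Now let $\lambda=2^j$ with $j\ge1$ an integer, and take $h=(\lambda-1)t$.
Applying (\ref{contr}) and (\ref{loss}) to the decomposition
$$
w(\lambda t)\,=\,e^{h\Delta}w(t)
+\bigl(u(\lambda t)-e^{h\Delta}u(t)\bigr)
+\bigl(M(t)-M(\lambda t)\bigr)\,g(\lambda t)\,,
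$$
we find
$$
\|w(\lambda t)\|_{L^1}\,\le\,C\,(\lambda-1)^{-\delta/2}M(t)
+2\bigl(M(t)-M(\lambda t)\bigr)\,,\quad t\ge t_0\,.
$$
As $M(\lambda t)/M(t)\to1$ by Corollary~\ref{coslow}, it follows that
$$
\limsup_{t\to\infty}\frac{\|w(t)\|_{L^1}}{M(t)}\,\le\,
C\,(\lambda-1)^{-\delta/2}\,,
$$
where $C$ does not depend on $\lambda$. We conclude by letting
$j\to\infty$. \qed

\section{Large time behavior}\label{ltb}

We can now prove Theorem~\ref{th1}. Apply Lemma~\ref{lemass} on the
interval $[t,2t]$ with $a=M(t)$. By Corollary~\ref{coslow} and
Proposition~\ref{prgauss},
\begin{align*}
\bigl|M(t)-M(2t)-(\kappa\ln2)\,M(t)^q\bigr|
&\,\le\,C\,M(t/2)^{q-1}\bigl(\|w(t)\|_{L^1}+M(t)-M(2t)\bigr)\\
&\,=\,o(M(t)^q)\,,
\end{align*}
which is assertion {\bf (c)}. Let $Y=M^{1-q}=M^{-1/(N+1)}$. The mean value
theorem provides $\zeta(t)\in[M(2t),M(t)]$ such that
$$
Y(2t)-Y(t)\,=\,\frac{M(t)-M(2t)}{(N+1)\,\zeta(t)^q}\,,
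$$
and the right-hand side tends to $(\kappa\ln2)/(N+1)$ because
$\zeta(t)\sim M(t)$. Summing over dyadic times, we obtain
$Y(2^n)/n\to(\kappa\ln2)/(N+1)$. Since $Y$ is monotone, this implies that
$Y(t)/\ln t\to\kappa/(N+1)$, that is,
\begin{equation}\label{rate}
\lim_{t\to\infty}\,(\ln t)^{N+1}M(t)\,=\,
\Bigl(\frac{N+1}{\kappa}\Bigr)^{N+1}=\,M_\star\,.
\end{equation}

Finally, let $p\in[1,\infty]$ and $\gamma=\frac N{N+1}(1-\frac1p)<1$.
Lemma~\ref{legrad} and Corollary~\ref{coslow} show that
$\|\nabla w(t)\|_{L^\infty}\le Ct^{-(N+1)/2}M(t)$ for large $t$. By the
Gagliardo-Nirenberg inequality and Proposition~\ref{prgauss},
$$
\|w(t)\|_{L^p}\,\le\,C\,\|w(t)\|_{L^1}^{1-\gamma}\,
\|\nabla w(t)\|_{L^\infty}^{\gamma}
\,=\,o\bigl(t^{-\frac N2(1-\frac1p)}M(t)\bigr)\,.
$$
Since $u(t)=M(t)g(t)+w(t)$ and
$\|g(t)\|_{L^p}=t^{-\frac N2(1-\frac1p)}\|G\|_{L^p}$, this estimate and
(\ref{rate}) give (\ref{dr}). \qed

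\begin{thebibliography}{99}

\bibitem{AB98} L.~Amour and M.~Ben-Artzi, Global existence and decay for
viscous Hamilton-Jacobi equations, \emph{Nonlinear Anal.} \textbf{31}
(1998), 621--628.

\bibitem{BKaL04} S.~Benachour, G.~Karch and Ph.~Lauren\c{c}ot, Asymptotic
profiles of solutions to viscous Hamilton-Jacobi equations,
\emph{J. Math. Pures Appl.} \textbf{83} (2004), 1275--1308.

\bibitem{BL99} S.~Benachour and Ph.~Lauren\c{c}ot, Global solutions to
viscous Hamilton-Jacobi equations with irregular initial data,
\emph{Comm. Partial Differential Equations} \textbf{24} (1999), 1999--2021.

\bibitem{BLS02} S.~Benachour, Ph.~Lauren\c{c}ot and D.~Schmitt, Extinction
and decay estimates for viscous Hamilton-Jacobi equations in $\RR^N$,
\emph{Proc. Amer. Math. Soc.} \textbf{130} (2002), 1103--1111.

\bibitem{BK99} M.~Ben-Artzi and H.~Koch, Decay of mass for a semilinear
parabolic equation, \emph{Comm. Partial Differential Equations}
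\textbf{24} (1999), 869--881.

\bibitem{BSW02} M.~Ben-Artzi, Ph.~Souplet and F.~B.~Weissler, The local
theory for viscous Hamilton-Jacobi equations in Lebesgue spaces,
\emph{J. Math. Pures Appl.} \textbf{81} (2002), 343--378.

\bibitem{BGK04} P.~Biler, M.~Guedda and G.~Karch, Asymptotic properties of
solutions of the viscous Hamilton-Jacobi equation, \emph{J. Evol. Equ.}
\textbf{4} (2004), 75--97.

\bibitem{BKL94} J.~Bricmont, A.~Kupiainen and G.~Lin, Renormalization group
and asymptotics of solutions of nonlinear parabolic equations,
\emph{Comm. Pure Appl. Math.} \textbf{47} (1994), 893--922.

\bibitem{CHT97} X.-Y.~Chen, J.~K.~Hale and B.~Tan, Invariant foliations for
$C^1$ semigroups in Banach spaces, \emph{J. Differential Equations}
\textbf{139} (1997), 283--318.

\bibitem{DZ92} J.~Duoandikoetxea and E.~Zuazua, Moments, masses de Dirac et
d\'ecomposition de fonctions, \emph{C. R. Acad. Sci. Paris S\'er. I Math.}
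\textbf{315} (1992), 693--698.

\bibitem{GV91} V.~A.~Galaktionov and J.~L.~V\'azquez, Asymptotic behaviour
of nonlinear parabolic equations with critical exponents. A dynamical
systems approach, \emph{J. Funct. Anal.} \textbf{100} (1991), 435--462.

\bibitem{GL07} Th.~Gallay and Ph.~Lauren\c{c}ot, Asymptotic behavior for a
viscous Hamilton-Jacobi equation with critical exponent,
\emph{Indiana Univ. Math. J.} \textbf{56} (2007), 459--479;
arXiv:math/0609750.

\bibitem{GW02} Th.~Gallay and C.~E.~Wayne, Invariant manifolds and the
long-time asymptotics of the Navier-Stokes and vorticity equations on
$\RR^2$, \emph{Arch. Ration. Mech. Anal.} \textbf{163} (2002), 209--258.

\bibitem{GGK03} B.~H.~Gilding, M.~Guedda and R.~Kersner, The Cauchy problem
for $u_t=\Delta u+|\nabla u|^q$, \emph{J. Math. Anal. Appl.} \textbf{284}
(2003), 733--755.

\bibitem{IL17} R.~G.~Iagar and Ph.~Lauren\c{c}ot, Large time behavior for a
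quasilinear diffusion equation with critical gradient absorption,
\emph{J. Dynam. Differential Equations} \textbf{29} (2017), 817--832;
arXiv:1503.07704.

\end{thebibliography}

\end{document}
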